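\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\def\cc{{\mathbb C}}
\def\rr{{\mathbb R}}
\def\qq{{\mathbb Q}}
\def\zz{{\mathbb Z}}
\def\A{{\mathcal A}}
\def\OO{{\mathcal O}}
\def\SSS{{\mathcal S}}
\def\TT{{\mathbf T}}
\def\cont{{\mathfrak c}}
\def\mm{{\mathfrak m}}
\def\su{\subset}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\Ga{\Gamma}
\def\la{\lambda}
\def\La{\Lambda}
\def\si{\sigma}
\def\ph{\varphi}
\def\stb{,\ldots ,}
\def\wh{\widehat}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Spectral analysis and local spectral synthesis on locally compact
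Abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\footnotetext[1]{{\bf MR subject classification:} 43A45, 22B05, 39B52, 03E75}

\maketitle

\begin{abstract}
A {\it variety} on a locally compact Abelian group $G$ is a closed translation
invariant linear subspace of $C(G)$. {\it Spectral analysis} holds on $G$ if
every nonzero variety contains an exponential. We determine the groups with
this property. Let $G=\rr ^a \times G_0$, where $G_0$ has a compact open
subgroup $K$, and let $r$ be the torsion free rank of $G_0 /K$. We show that
spectral analysis holds on $G$ if and only if $a\le 1$ and $r$ is less than the
continuum.

A {\it local monomial} is the product of an exponential and of a function which
is a polynomial on every compactly generated open subgroup. We prove that if
$a\le 1$ and $r$ is countable, then every variety is spanned by local
monomials. Thus on $\si$-compact groups this form of spectral synthesis is
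equivalent to spectral analysis.

Finally, we consider those varieties on a discrete group which are defined by
equations with coefficients from a countable field. We prove that all these
varieties are spanned by local monomials if and only if the torsion free rank
of the group is at most the continuum. This applies to the discrete group
$\rr ^n$, on which spectral analysis fails for general varieties.
\end{abstract}

\section{Introduction and main results}

Let $G$ be a locally compact Abelian (LCA) group, and let $C(G)$ be the space
of continuous complex valued functions on $G$ with the topology of locally
uniform convergence. The closed translation invariant linear subspaces of
$C(G)$ are called {\it varieties}. An {\it exponential} is a continuous
homomorphism of $G$ into the multiplicative group of $\cc$. A {\it polynomial}
is an element of the algebra generated by the constants and the continuous
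additive functions. We say that {\it spectral analysis} holds on $G$ if every
nonzero variety contains an exponential. {\it Spectral synthesis} holds if
every variety is spanned by (that is, is the closed linear hull of) its
elements of the form $p\cdot m$, where $p$ is a polynomial and $m$ is an
exponential.

By the structure theorem \cite[(24.30)]{HR} we have $G=\rr ^a \times G_0$,
where $G_0$ has a compact open subgroup $K$. The number $a=a(G)$ and the
torsion free rank $r(G)$ of the discrete group $G_0 /K$ only depend on $G$. For
example, $a=n$ and $r=0$ for $\rr ^n$, while $a=0$ and $r=\cont$ for $\rr ^n$
with the discrete topology, where $\cont$ denotes the continuum. For the idele
group of $\qq$ we have $a=1$ and $r=\aleph _0$. If $G$ is $\si$-compact, then
$r(G)\le \aleph _0$.

The subject starts with the theorem of L. Schwartz \cite{S} that spectral
synthesis holds on $\rr$. D. I. Gurevich \cite{G} showed that on $\rr ^2$ even
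spectral analysis fails. On a discrete group, spectral synthesis holds if and
only if $r(G)$ is finite (M. Laczkovich and L. Sz\'ekelyhidi \cite{LSz}), and
spectral analysis holds if and only if $r(G)<\cont$ (M. Laczkovich and
G. Sz\'ekelyhidi \cite{LG}). Recently L. Sz\'ekelyhidi \cite{Sz} characterized
all LCA groups with spectral synthesis: they are those for which $a(G)\le 1$
and $r(G)$ is finite. The other half of the problem seems to have remained
open: {\it on which LCA groups does spectral analysis hold?} In Section 3 we
show that the answer is $a(G)\le 1$ and $r(G)<\cont$ (Theorem \ref{t1}). The
necessity of this condition comes from the examples of \cite{G} and \cite{LG};
the new part is its sufficiency.

If $r(G)$ is infinite, then polynomials are too few for synthesis. We call a
function a {\it local polynomial} if its restriction to every compactly
generated open subgroup is a polynomial. A {\it local monomial} is the product
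of a local polynomial and an exponential, and {\it local spectral synthesis}
holds on $G$ if every variety is spanned by its local monomials. For discrete
groups this property was introduced by Laczkovich \cite{L}. He proved that
there is a cardinal $\aleph _1 \le \kappa \le \cont$ such that local spectral
synthesis holds on a discrete group if and only if $r(G)<\kappa$. In Section 4
we prove that it holds on every LCA group with $a(G)\le 1$ and
$r(G)\le \aleph _0$ (Theorem \ref{t2}). Consequently, on $\si$-compact groups
spectral analysis and local spectral synthesis are both equivalent to
$a(G)\le 1$.

These positive results do not reach the discrete groups $\rr ^n$, where most of
the classical functional equations live. Such equations, however, only involve
finitely many coefficients. In Section 5 we show that on a discrete group with
$r(G)\le \cont$, every variety defined by equations with coefficients from a
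countable field is spanned by local monomials, and that the bound $\cont$ is
sharp (Theorem \ref{t3}). There is no restriction on the number of equations.
The proof rests on a construction of differential operators on arbitrary
commutative algebras over a countable field, which is carried out in Section 6.
We do not determine the value of $\kappa$; the obstacle is explained in Remark
\ref{r2}.

\section{Reduction to the groups $\rr \times \Ga$}

\begin{notation}
If $\mu$ is a compactly supported complex Radon measure on $G$ and $f\in C(G)$,
then we write $\pr{\mu}{f}=\int f\, d\mu$. These measures form a commutative
algebra under convolution, which we write as a product. The unit mass at $x$ is
denoted by $\de _x$. If $V$ is a variety, then
$$V^\perp =\{ \mu \colon \pr{\mu}{f}=0 \ \text{for every}\ f\in V\}$$
is an ideal. By the Hahn--Banach theorem, $f\in V$ if and only if
$\pr{\mu}{f}=0$ for every $\mu \in V^\perp$. We put
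$\Delta _y f(x)=f(x+y)-f(x)$.
\end{notation}

\begin{lemma}\label{l1}
If a variety $V$ contains a nonzero local monomial $p\cdot m$, then $m\in V$.
In particular, local spectral synthesis implies spectral analysis.
\end{lemma}

\begin{proof}
Let $\mu \in V^\perp$, and let $U$ be a compactly generated open subgroup which
contains the support of $\mu$ and on which $p$ is not identically zero. A
suitable iterated difference $q$ of $p$ is a nonzero constant on $U$. Since
$qm$ is a linear combination of translates of $pm$, we have $qm\in V$, and thus
$\pr{\mu}{m}=0$.
\end{proof}

\begin{lemma}\label{l2}
\begin{enumerate}[{\rm (i)}]
\item Spectral analysis and local spectral synthesis are inherited by direct
factors.
\item Let $K$ be a compact subgroup of $G$. Spectral analysis holds on $G$ if
and only if it holds on $G/K$. If local spectral synthesis holds on $G/K$, then
it holds on $G$.
\end{enumerate}
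\end{lemma}

\begin{proof}
(i) A variety on $G_2$ can be regarded as a variety on $G_1 \times G_2$
consisting of functions independent of the first variable. The restriction to
$G_2$ of an exponential (local monomial) is an exponential (local monomial),
and the statement follows.

(ii) We identify $C(G/K)$ with the closed subspace of the $K$-invariant
elements of $C(G)$. Then varieties on $G/K$ are varieties on $G$, so spectral
analysis passes from $G$ to $G/K$.

Let $V$ be a variety on $G$. Extend each character $\chi$ of $K$ to a character
of $G$, and put $V_\chi =\{ g\in C(G/K)\colon \chi g\in V\}$. This is a variety
on $G/K$. If $f\in V$, then the function
$f_\chi (x)=\int _K f(x+y)\overline{\chi (y)}\, dy$ belongs to $\chi V_\chi$.
Since $L^1 (K)$ has an approximate identity consisting of trigonometric
polynomials, $f$ is in the closed linear hull of the functions $f_\chi$. Thus
$V$ is spanned by the spaces $\chi V_\chi$, which gives the remaining
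statements.
\end{proof}

By Lemma \ref{l2}, it is enough to prove our positive results for the groups
$\rr \times \Ga$, where $\Ga$ is discrete.

\begin{notation}
We denote by $\A$ the algebra of compactly supported measures on $\rr$. The
transform $\wh \al (w)=\int e^{wx} d\al (x)$ embeds $\A$ into the ring of
entire functions, so $\A$ is an integral domain. For $z\in \cc$ we put
$$\mm _z =\{ \al \in \A \colon \wh \al (z)=0\} ,\qquad
\pi _z =\de _1 -e^z \de _0 ,$$
and we denote by $\OO _z$ the localization of $\A$ at the maximal ideal
$\mm _z$. The algebra of compactly supported measures on $\rr \times \Ga$ is
the group ring $\A [\Ga ]$.
\end{notation}

\begin{lemma}\label{l3}
Every nonzero element of $\OO _z$ is a unit times a power of $\pi _z$. Thus
$\OO _z$ is a discrete valuation ring with residue field $\cc$.
\end{lemma}

\begin{proof}
If $\wh \al (z)=0$, then $g(x)=\int _{(x,\infty )} e^{z(s-x)} d\al (s)$ is a
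bounded function of compact support, and the transform of $g(x)dx$ is
$\wh \al (w)/(w-z)$. Hence, if $\wh \al$ has a zero of order $n$ at $z$, then
$\wh \al (w)=(w-z)^n \wh \be (w)$ with $\be \in \A \setminus \mm _z$. In
particular, $\wh \pi _z (w)=(w-z)\wh \varepsilon (w)$ with
$\varepsilon \in \A \setminus \mm _z$. Therefore
$\al \varepsilon ^n =\pi _z^n \be$.
\end{proof}

\section{A characterization of the groups with spectral analysis}

\begin{theorem}\label{t1}
Spectral analysis holds on an LCA group $G$ if and only if $a(G)\le 1$ and
$r(G)<\cont$.
\end{theorem}

We shall use the following three results.
\begin{enumerate}[(A)]
\item Every nonzero variety on $\rr$ contains an exponential \cite{S}.
\item There is a system of convolution equations on $\rr ^2$, with compactly
supported distributions as kernels, which has a nonzero smooth solution but no
exponential solution \cite{G}. The continuous solutions of this system form a
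nonzero variety without exponentials.
\item Spectral analysis holds on a discrete Abelian group $\Ga$ if and only if
$r(\Ga )<\cont$ \cite{LG}.
\end{enumerate}

\begin{lemma}\label{l4}
Let $\Ga$ be discrete with $r(\Ga )<\cont$, let $V$ be a nonzero variety on
$\rr \times \Ga$, and put $I=V^\perp$. Then there is a $z\in \cc$ such that
$I+\mm _z \A [\Ga ]$ is a proper ideal of $\A [\Ga ]$.
\end{lemma}

\begin{proof}
Put $J=I\cap \A$. First suppose $J\ne 0$. Choose $f\in V$ with $f(0,0)\ne 0$.
The variety on $\rr$ generated by $x\mapsto f(x,0)$ is nonzero and is
annihilated by $J$. By (A) it contains some $e^{zx}$, and then $J\su \mm _z$.
By Lemma \ref{l3}, we have $\pi _z^n \in J\OO _z$ for some $n\ge 1$. Assume
that $1=\nu +\eta$, where $\nu \in I$ and $\eta \in \mm _z \A [\Ga ]$. Then
$\eta \in \pi _z \OO _z [\Ga ]$, and hence
$$1=(\nu +\eta )^n \in I\OO _z [\Ga ].$$
Clearing denominators we find an element of $\A \setminus \mm _z$ in $I$,
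contradicting $J\su \mm _z$.

Now suppose $J=0$. Then there is a prime ideal $P\supset I$ with $P\cap \A =0$.
The domain $B=\A [\Ga ]/P$ contains $\A$. Let $X$ be a maximal independent set
of elements of infinite order in $\Ga$. For $Y\su X$ let $B_Y$ be the
$\A$-subalgebra of $B$ generated by the images of $\de _{\pm y}$ $(y\in Y)$.

If $Y$ is finite, then by \cite[Proposition 5.23]{AM} there is a nonzero
$\al _Y \in \A$ such that every homomorphism $\A \to \cc$ not vanishing at
$\al _Y$ extends to $B_Y$. Each of the entire functions $\wh \al _Y$ has
countably many zeros, and $X$ has fewer than $\cont$ finite subsets. So there
is a $z$ at which none of these functions vanishes. Then $\mm _z$ generates a
proper ideal in $B_Y$ for every finite $Y$, and hence in $B_X$. Every element
of $\Ga$ has a positive multiple in the subgroup generated by $X$, so $B$ is
integral over $B_X$. By the lying over theorem we get $\mm _z B\ne B$, which
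proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Put $\Ga =G_0 /K$. If spectral analysis holds on $G$, then by Lemma \ref{l2} it
holds on $\Ga$ and on every direct factor of $\rr ^a$. Thus (B) and (C) give
$a\le 1$ and $r(\Ga )<\cont$.

For the converse it is enough to consider a nonzero variety $V$ on
$\rr \times \Ga$, where $r(\Ga )<\cont$. Let $z$ be as in Lemma \ref{l4}. The
map $\al \mapsto \wh \al (z)$ induces a homomorphism of $\A [\Ga ]$ onto
$\cc [\Ga ]$ with kernel $\mm _z \A [\Ga ]$. The image of $V^\perp$ is a proper
ideal of $\cc [\Ga ]$, so the functions it annihilates form a nonzero variety
on $\Ga$. By (C), this variety contains an exponential $m_0$. Then
$(x,\ga )\mapsto e^{zx} m_0 (\ga )$ is annihilated by $V^\perp$, and hence
belongs to $V$.
\end{proof}

\section{Groups of countable rank}

\begin{theorem}\label{t2}
If $G$ is an LCA group with $r(G)\le \aleph _0$, then the following are
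equivalent.
\begin{enumerate}[{\rm (i)}]
\item Local spectral synthesis holds on $G$.
\item Spectral analysis holds on $G$.
\item $a(G)\le 1$.
\end{enumerate}
\end{theorem}

In view of Lemmas \ref{l1}, \ref{l2} and Theorem \ref{t1}, we only have to
prove that local spectral synthesis holds on $\rr \times \Ga$ if $\Ga$ is
discrete and $r(\Ga )\le \aleph _0$. We fix a variety $V$ on this group, put
$I=V^\perp$, and fix a measure $\mu \in \A [\Ga ]\setminus I$. By the
Hahn--Banach theorem, it suffices to find a local monomial $g\in V$ with
$\pr{\mu}{g}\ne 0$.

Choose $f\in V$ with $\pr{\mu}{f}\ne 0$. The function
$x\mapsto \int f(x+y)\, d\mu (y)$ generates a nonzero variety, which contains
an exponential $m(x,\ga )=e^{zx} m_0 (\ga )$ by Theorem \ref{t1}. Then
\begin{equation}\label{e1}
\pr{\nu}{m}=0 \quad \text{whenever}\quad \nu \mu \in I.
\end{equation}

\begin{notation}
In this section $H$ and $H'$ denote finitely generated subgroups of $\Ga$ such
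that $\mu$ is supported by $\rr \times H$ and $\rr \times H'$, respectively.
Let $W_H$ be the set of polynomials $p$ on $\rr \times H$ such that
$\pr{\nu}{pm}=0$ for every $\nu \in I\cap \A [H]$.
\end{notation}

Clearly, $W_H$ is a translation invariant linear space, and restriction maps
$W_{H'}$ into $W_H$ if $H\su H'$.

\begin{lemma}\label{l5}
For every $H$ there is a $p\in W_H$ with $\pr{\mu}{pm}\ne 0$.
\end{lemma}

\begin{proof}
Let $Q$ be the localization of $\A [H]$ at the kernel of the homomorphism
$\nu \mapsto \pr{\nu}{m}$, and let $M$ be its maximal ideal. Being a
localization of $\OO _z [H]$, the ring $Q$ is Noetherian by Lemma \ref{l3}. By
\eqref{e1} we have $\mu \notin (I\cap \A [H])Q$. Krull's intersection theorem
gives an $n$ with $\mu \notin (I\cap \A [H])Q+M^n$. Let $L$ be a linear
functional on $Q/M^n$ which vanishes on the image of $I\cap \A [H]$ but not at
$\mu$.

Write $H=\zz ^d \times F$ with $F$ finite, let $\ga _1 \stb \ga _d$ be the
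standard basis of $\zz ^d$, and let $\bar \ga \in \zz ^d$ be the projection of
$\ga \in H$. The Taylor expansion of
$$\int e^{wx+\zeta \cdot \bar \ga}\, m(x,\ga )\, d\nu (x,\ga )$$
at $w=0$, $\zeta =0$ defines a local homomorphism
$\Theta \colon Q\to \cc [[w,\zeta _1 \stb \zeta _d ]]$. If $\ga \in F$ has
order $s$, then $\de _\ga =m_0 (\ga )$ in $Q$, because the other linear factors
of $\de _\ga ^s -1=0$ are units. Hence $M$ is generated by the $d+1$ elements
$\pi _z$ and $\de _{\ga _i} -m_0 (\ga _i )$. Their images $e^z (e^w -1)$ and
$m_0 (\ga _i )(e^{\zeta _i} -1)$ generate the ideal $(w,\zeta )$. Thus $\Theta$
maps $Q/M^n$ onto $\cc [[w,\zeta ]]/(w,\zeta )^n$. This map is bijective, as
$Q/M^n$ is spanned by the monomials of degree less than $n$ in $d+1$ elements.

It follows that $L(\nu )$ is a fixed linear combination of finitely many
coefficients of $\Theta (\nu )$. That is, $L(\nu )=\pr{\nu}{pm}$ for every
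$\nu \in \A [H]$ with a suitable polynomial $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The translation invariant linear spaces of polynomials in finitely many
variables satisfy the minimal condition \cite[Lemma 8]{LSz}. Indeed, such a
space is determined by its annihilator, which is an ideal in the Noetherian
ring of formal power series in the partial derivatives. This applies to
polynomials on $\rr \times H$, since a linear space of polynomials invariant
under $\rr \times \zz ^d$ is invariant under all translations.

For a fixed $H$, the restrictions to $\rr \times H$ of the spaces $W_{H'}$
$(H'\supset H)$ form a downward directed family. So this family has a smallest
member $W_H^*$. By Lemma \ref{l5}, $W_H^*$ contains a $p$ with
$\pr{\mu}{pm}\ne 0$. If $H\su H'$, then $W_H^*$ and $W_{H'}^*$ are both
restrictions of $W_{H''}$ for every large enough $H''$. Hence restriction maps
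$W_{H'}^*$ onto $W_H^*$.

Let $\Ga _t$ be the torsion subgroup of $\Ga$. Since $\Ga /\Ga _t$ is
countable, there are subgroups $H_1 \su H_2 \su \ldots$ as above with
$\bigcup _j (H_j +\Ga _t )=\Ga$. Choose $p_j \in W_{H_j}^*$ such that
$\pr{\mu}{p_1 m}\ne 0$ and $p_{j+1}$ extends $p_j$. Polynomials are invariant
under translations by elements of finite order. Therefore the functions $p_j$
have a common extension $p$ to $\rr \times \Ga$ which is invariant under
$\Ga _t$.

Every finitely generated subgroup of $\Ga$ is contained in some $H$ with
$H_j \su H\su H_j +\Ga _t$. The polynomial $p_j$ has an extension in $W_H$, and
this extension must be the restriction of $p$. Thus $p$ is a local polynomial,
and $pm$ is annihilated by $I$. Then $g=pm$ belongs to $V$, and
$\pr{\mu}{g}\ne 0$.
\end{proof}

\begin{remark}\label{r1}
The idele group of a number field has $r=\aleph _0$, and $a$ equals the number
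of archimedean places. By \cite{Sz}, spectral synthesis fails on all these
groups. By Theorem \ref{t2}, spectral analysis and local spectral synthesis
hold exactly when the field is $\qq$ or an imaginary quadratic field.
\end{remark}

\section{Equations with countably many coefficients}

\begin{definition}
Let $\Ga$ be a discrete Abelian group, and let $k$ be a subfield of $\cc$. A
variety on $\Ga$ is {\it defined over} $k$ if it is the set of solutions of a
system, of any cardinality, of equations of the form
\begin{equation}\label{e2}
c_1 f(x+y_1 )+\ldots +c_s f(x+y_s )=0 \qquad (x\in \Ga ),
\end{equation}
where $c_i \in k$ and $y_i \in \Ga$. Equivalently, it is the set of functions
annihilated by an ideal of $k[\Ga ]$.
\end{definition}

\begin{theorem}\label{t3}
For every discrete Abelian group $\Ga$ the following are equivalent.
\begin{enumerate}[{\rm (i)}]
\item Every variety on $\Ga$ defined over a countable field is spanned by local
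monomials.
\item Every nonzero variety on $\Ga$ defined over $\qq$ contains an
exponential.
\item $r(\Ga )\le \cont$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $c_1 \stb c_s \in \cc$, and let $Y\su (\rr ^n )^s$ be arbitrary. If
$f\colon \rr ^n \to \cc$ satisfies \eqref{e2} for every $(y_1 \stb y_s )\in Y$,
then $f$ is in the pointwise closure of the linear hull of those solutions
which are local monomials on the discrete group $\rr ^n$.
\end{corollary}

We deduce Theorem \ref{t3} from a statement on commutative algebras.

\begin{notation}\label{n1}
Let $k$ be a countable subfield of $\cc$, let $R$ be a commutative $k$-algebra,
and let $\ph \colon R\to \cc$ be a $k$-algebra homomorphism. Algebras,
subalgebras and homomorphisms are unital, and unmarked tensor products are over
$k$. The family of finitely generated $k$-subalgebras of $R$ is denoted by
$\SSS$.

For $S\in \SSS$ let $M_S$ be the maximal ideal of $\cc \otimes S$ generated by
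the elements $1\otimes x-\ph (x)\otimes 1$ $(x\in S)$. Let $E_S^n$ be the space
of those $k$-linear maps $S\to \cc$ whose $\cc$-linear extension to
$\cc \otimes S$ vanishes on $M_S^n$, and put $E_S =\bigcup _n E_S^n$. Thus
$E_S$ consists of the differential operators on $S$ at the point $\ph$. We
denote by $\wh S$ the $M_S$-adic completion of $\cc \otimes S$.
\end{notation}

Each $E_S^n$ is of finite dimension, and the Noetherian local ring $\wh S$ is
the algebraic dual of $E_S$. If $S\su T$, then the natural map
$\wh S\to \wh T$ is the transpose of the restriction $E_T \to E_S$.

\begin{theorem}\label{t4}
Let $\mu \in R$ be such that $\ph (x)=0$ whenever $x\mu =0$. Then there is a
$k$-linear map $\ell \colon R\to \cc$ such that $\ell (\mu )\ne 0$, and
$\ell |_S \in E_S$ for every $S\in \SSS$.
\end{theorem}

For algebras with countably many generators, results of this kind are due to
Laczkovich \cite{L2}. Theorem \ref{t4} will be proved in the next section.

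\begin{proof}[Proof of Theorem \ref{t3}]
(i)$\Rightarrow$(ii) follows from Lemma \ref{l1}.

(ii)$\Rightarrow$(iii). Suppose $r(\Ga )>\cont$, and let $F$ be an
algebraically closed field of characteristic zero and of cardinality $r(\Ga )$.
Map a free subgroup of $\Ga$ onto the multiplicative group of $F$. As the
latter is divisible, the map extends to $\Ga$, and we get a homomorphism of
$\qq [\Ga ]$ onto $F$. Let $V$ be the variety defined by its kernel. Every
nonzero $\qq$-linear map $F\to \cc$ gives a nonzero element of $V$. An
exponential in $V$ would give an embedding of $F$ into $\cc$, which does not
exist.

(iii)$\Rightarrow$(i). Let $V$ be defined by an ideal $I$ of $k[\Ga ]$, where
$k$ is countable, and let $\mu \in \cc [\Ga ]\setminus V^\perp$. We have to
find a local monomial $g\in V$ with $\pr{\mu}{g}\ne 0$. Enlarging $k$, we may
assume $\mu \in k[\Ga ]$. The image of $\mu$ in $R=k[\Ga ]/I$ is nonzero, so
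its annihilator is contained in a prime ideal $P$. The transcendence degree of
$R/P$ over $k$ is at most $r(\Ga )\le \cont$, while that of $\cc$ is $\cont$.
Hence there is a $k$-algebra homomorphism $\ph \colon R\to \cc$ with kernel
$P$.

Let $\ell$ be as in Theorem \ref{t4}, and put $g(\ga )=\ell (\de _\ga )$,
$m(\ga )=\ph (\de _\ga )$ and $p=g/m$. Then $g\in V$, $\pr{\mu}{g}\ne 0$, and
$m$ is an exponential. Let $H$ be a finitely generated subgroup, let $S$ be the
image of $k[H]$ in $R$, and let $\ell |_S \in E_S^n$. Applying $\ell$ to
$\de _\ga \prod _{i=1}^n (\de _{y_i} -m(y_i ))\in M_S^n$ we get
$$\Delta _{y_1} \cdots \Delta _{y_n} p(\ga )=0 \qquad
(\ga ,y_1 \stb y_n \in H).$$
Since $H$ is finitely generated, this means that $p$ is a polynomial on $H$.
Thus $g$ is a local monomial.
\end{proof}

\section{Construction of the differential operators}

In this section we prove Theorem \ref{t4}, keeping Notation \ref{n1}. The map
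$\ell$ will be built in countable steps, in such a way that at each step the
part already defined lives on finitely many subalgebras. This way of organizing
a transfinite construction goes back to R. O. Davies \cite{D}; for its version
with elementary submodels see \cite{SS}. The main point is a stabilization
property (Lemma \ref{l8}), which takes over the role played by the minimal
condition in Section 4.

Fix a regular cardinal $\theta$ so large that the algebra $R$ and the set
$\cc ^R$ belong to $H(\theta )$, the family of sets of hereditary cardinality
less than $\theta$. By a {\it model} we mean an elementary submodel $N$ of
$(H(\theta ),\in )$ such that $|N|<\theta$ and $k,R,\ph \in N$. Then
$N\in H(\theta )$. Countable elements of $N$ are subsets of $N$. Hence
$k\su N$, the set $R\cap N$ is a subalgebra, and an algebra $S\in \SSS$ belongs
to $N$ if and only if $S\su N$.

\begin{definition}
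A pair $(N,\ell )$ is {\it admissible} if $N$ is a model,
$\ell \colon R\cap N\to \cc$ is $k$-linear, and $\ell |_S \in E_S \cap N$ for
every $S\in \SSS \cap N$. A {\it tower} is a sequence
$(N_1 ,\ell _1 )\stb (N_r ,\ell _r )$ of admissible pairs, where $r\ge 0$, such
that for every $i<j$ we have $N_i ,\ell _i \in N_j$, and $\ell _i =\ell _j$ on
$R\cap N_i \cap N_j$.

A {\it frame} for this tower is a sequence $\TT =(T;T_1 \stb T_r )$ of elements
of $\SSS$ with $T_i \su T\cap N_i$. Frames form a directed set under
componentwise inclusion, denoted by $\le$. We put
\begin{align*}
F(\TT )&=\{ L\in E_T \colon L=\ell _i \ \text{on}\ T_i \ (i=1\stb r)\} ,\\
Z(\TT )&=\{ L\in E_T \colon L=0 \ \text{on}\ T_i \ (i=1\stb r)\} .
\end{align*}
\end{definition}

\begin{lemma}\label{l6}
$F(\TT )\ne \emptyset$ for every tower and for every frame $\TT$.
\end{lemma}

\begin{proof}
We may assume $r\ge 1$. Both $T_r$ and $L_r =\ell _r |_{T_r}$ belong to $N_r$.
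Consider the following statement: for every frame $(U;U_1 \stb U_{r-1} )$ for
the first $r-1$ pairs with $U\supset T_r$, there is an $L\in E_U$ extending
$L_r$ and each $\ell _i |_{U_i}$ $(i<r)$. Its parameters are in $N_r$, so if it
fails, then it has a counterexample in $N_r$. But if $U\in N_r$, then
$L=\ell _r |_U$ has the required properties. Thus the statement is true, and we
apply it to $(T;T_1 \stb T_{r-1} )$.
\end{proof}

\begin{lemma}\label{l7}
For every frame $\TT$ there are a frame $\TT '\ge \TT$ and $k$-algebra
homomorphisms $\si _J \colon T\to T'$ $(J\su \{ 1\stb r\} )$ and
$\rho \colon \ph (T')\to \ph (T)$ with the following properties.
\begin{enumerate}[{\rm (i)}]
\item $\si _\emptyset$ is the inclusion map.
\item If $J\ne \emptyset$, then $\si _J (T)\su T'_i$ for some $i$.
\item $\si _J =\si _{J\cup \{ i\} }$ on $T_i$ for every $J$ and $i$.
\item $\rho \circ \ph \circ \si _J =\ph$ on $T$ for every $J$.
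\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Let $r\ge 1$, and let
$y=(y_1 \stb y_n )$ be a list of generators of $T$ containing a list of
generators of each $T_i$. Let $K=\cc \cap N_r$; this is a field containing $k$.
With $Y=(Y_1 \stb Y_n )$, put
\begin{align*}
{\mathfrak a}&=\{ P\in k[Y]\colon P(y)=0\} ,\\
{\mathfrak p}&=\{ P\in k[Y]\colon P(\ph (y))=0\} ,\\
{\mathfrak q}&=\{ P\in K[Y]\colon P(\ph (y))=0\} .
\end{align*}
Fix finite generating sets of these ideals. They belong to $N_r$, and hence so
do ${\mathfrak a}$ and ${\mathfrak p}$. Consider the following conditions on
$y'\in R^n$:
\begin{enumerate}[(a)]
\item the elements of ${\mathfrak a}$ vanish at $y'$;
\item $\{ P\in k[Y]\colon P(\ph (y'))=0\} ={\mathfrak p}$;
\item the generators of ${\mathfrak q}$ vanish at $\ph (y')$;
\item $y'_s \in N_i$ if $y_s$ is a listed generator of $T_i$ and $i<r$, and
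$y'_s =y_s$ if $y_s$ is a listed generator of $T_r$.
\end{enumerate}
Their parameters are in $N_r$, and $y$ satisfies them. So they are satisfied by
some $y'\in N_r$. By (a) and (d), $y\mapsto y'$ defines a homomorphism
$\tau \colon T\to R\cap N_r$ which is the identity on $T_r$ and maps $T_i$ into
$N_i$ for $i<r$.

Let $U=k[y,y']$. Suppose $P\in k[Y,Y']$ and $P(\ph (y),\ph (y'))=0$. Since
$\ph (y')\in K^n$, we have $P(Y,\ph (y'))\in {\mathfrak q}$. Then (c) gives
$P(\ph (y'),\ph (y'))=0$, and (b) gives $P(\ph (y),\ph (y))=0$. Therefore there
is a homomorphism $\rho _0 \colon \ph (U)\to \ph (T)$ mapping both $\ph (y)$
and $\ph (y')$ to $\ph (y)$.

For $i<r$ let $U_i$ be the algebra generated by $T_i \cup \tau (T_i )$. The
induction hypothesis, applied to the frame $(U;U_1 \stb U_{r-1} )$ for the
first $r-1$ pairs, gives a frame $(U';U'_1 \stb U'_{r-1} )$ and maps $\si '_J$,
$\rho '$. We put
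$$\TT '=(U';U'_1 \stb U'_{r-1} ,\tau (T)),\qquad \rho =\rho _0 \circ \rho ',$$
$$\si _J =\si '_J |_T ,\qquad \si _{J\cup \{ r\} }=\si '_J \circ \tau \qquad
(J\su \{ 1\stb r-1\} ).$$
Properties (i), (ii) and (iv) are immediate. Property (iii) holds for $i=r$
because $\tau$ is the identity on $T_r$, and for $i<r$ because
$T_i \cup \tau (T_i )\su U_i$.
\end{proof}

\begin{lemma}\label{l8}
For every tower and for every $S\in \SSS$ there is a frame $\TT '$ with
$S\su T'$ such that $F(\TT '')|_S =F(\TT ')|_S$ for every $\TT ''\ge \TT '$.
\end{lemma}

\begin{proof}
All frames in this proof are assumed to contain $S$ in their first component.
By Lemma \ref{l6}, $F(\TT )$ is a coset of $Z(\TT )$, so it is enough to prove
the statement with $Z$ in place of $F$.

Let $B(\TT )\su \wh S$ be the annihilator of $Z(\TT )|_S$. As $Z(\TT )$ is the
kernel of $E_T \to \bigoplus _i E_{T_i}$, an element of $\wh S$ belongs to
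$B(\TT )$ if and only if its image in $\wh T$ lies in the sum of the images of
$\wh T_1 \stb \wh T_r$. Put
$$B=\bigcup _{\TT} B(\TT ),\qquad Z=\bigcap _{\TT} Z(\TT )|_S .$$
Then $Z$ is the annihilator of $B$ in $E_S$. We have to find a frame $\TT '$
with $Z(\TT ')|_S =Z$.

\medskip \noindent
{\it Step 1: the choice of $\TT '$.} Take the tensor product of $2^r$ copies of
$S$, indexed by the sets $J\su \{ 1\stb r\}$. Extend the scalars to $\cc$, and
let $C$ be the completion of this algebra at the point given by $\ph$ on each
factor. For $b\in \wh S$ let $b^{(J)} \in C$ be the copy of $b$ in the factor
$J$, and put
$$b^* =\sum _J (-1)^{|J|} b^{(J)} .$$
The ring $C$ is Noetherian, and the union defining $B$ is directed. So there is
a frame $\TT$ such that
\begin{equation}\label{e3}
\{ b^* \colon b\in B\} \ \text{and}\ \{ b^* \colon b\in B(\TT )\} \
\text{generate the same ideal of}\ C.
\end{equation}
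Let $\TT '$, $\si _J$ and $\rho$ be given by Lemma \ref{l7} for this $\TT$.

\medskip \noindent
{\it Step 2: a deformation of $\ph$.} The maps $\si _J$ do not preserve $\ph$,
and so they do not extend to the completions. We replace $\ph$ by a conjugate
homomorphism which they move only infinitesimally.

Put $D_0 =\ph (T)$ and $D=\ph (T')$. By (i) and (iv) of Lemma \ref{l7}, $\rho$
is the identity on $D_0$. Thus $c\otimes x\mapsto c\rho (x)$ is a homomorphism
of the finitely generated $\cc$-algebra $\cc \otimes _{D_0} D$ onto $\cc$. Let
$Q$ be the completion of this algebra at the kernel, and let $\La$ be the
quotient of $Q$ by a minimal prime ideal. Then $\La$ is a complete Noetherian
local $\cc$-algebra with residue field $\cc$.

Since $\cc$ is flat over $D_0$, the ring $Q$ is flat over $D$. Hence the
nonzero elements of $D$ are not zero divisors in $Q$, and so they belong to no
minimal prime. Thus the natural homomorphism $\iota \colon D\to \La$ is
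injective. It maps each element of $D_0$ to the same element of $\cc \su \La$,
and its composition with the residue map is $\rho$.

\medskip \noindent
{\it Step 3: operators with values in $D$.} Fix $n$, and let $d$ be the
dimension of $Z(\TT ')|_S \cap E_S^n$. If $n'$ is large enough, then this space
equals $X|_S$, where
$$X=\{ L\in E_{T'}^{n'} \colon L|_S \in E_S^n ,\ L=0\ \text{on}\ T'_i \
(i=1\stb r)\} .$$
Let $M$ be the ideal of $D\otimes T'$ generated by the elements
$1\otimes x-\ph (x)\otimes 1$, and put $\Omega _D =(D\otimes T')/M^{n'}$. This
is a finitely generated $D$-module, $E_{T'}^{n'}$ is the space of $D$-linear
maps $\Omega _D \to \cc$, and $X$ is the annihilator of a subset of
$\Omega _D$. Therefore $X$ is spanned by maps with values in the quotient field
of $D$ and, clearing denominators, by maps with values in $D$. So we can choose
$D$-valued $L_1 \stb L_d \in X$ and elements $s_1 \stb s_d \in S$ such that
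\begin{equation}\label{e4}
\det \big( L_j (s_l )\big) _{j,l=1}^d \ne 0.
\end{equation}

\medskip \noindent
{\it Step 4: the conjugate operators annihilate $B$.} Put
$\Omega =\La \otimes _D \Omega _D$, and let $L'_j \colon \Omega \to \La$ be the
$\La$-linear map induced by $L_j$. The $\La$-algebra $\Omega$ is a finitely
generated $\La$-module, and its quotient by the nilpotent ideal $M\Omega$ is
$\La$. Hence $\Omega$ is a complete Noetherian local ring with residue field
$\cc$, all its $\La$-submodules are closed, and each $L'_j$ is continuous. The
residue of the image of $x\in T'$ in $\Omega$ is $\rho (\ph (x))$.

By (iv) of Lemma \ref{l7}, the $\cc$-algebra homomorphism
$\cc \otimes T\to \Omega$ induced by $\si _J$ maps $M_T$ into the maximal
ideal. So it extends to a continuous homomorphism
$\wh \si _J \colon \wh T\to \Omega$. We use the same symbol for its composition
with $\wh S\to \wh T$. By (iii) and by continuity, $\wh \si _J$ and
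$\wh \si _{J\cup \{ i\} }$ agree on the image of $\wh T_i$. Thus
\begin{equation}\label{e5}
\sum _J (-1)^{|J|} \wh \si _J (b)=0
\end{equation}
for every $b\in B(\TT )$. Now the maps $\wh \si _J$ combine to a homomorphism
$C\to \Omega$ which takes $b^*$ to the left hand side of \eqref{e5}. By
\eqref{e3}, it follows that \eqref{e5} holds for every $b\in B$.

If $J\ne \emptyset$, then by (ii) the range of $\wh \si _J$ lies in the
(closed) $\La$-submodule generated by the image of some $T'_i$, on which $L'_j$
vanishes. Hence \eqref{e5} shows that the $\cc$-linear map
$$\la _j =L'_j \circ \wh \si _\emptyset \colon \wh S\to \La$$
vanishes on $B$. On $S$ we have $\la _j =\iota \circ L_j$. Since
$L_j |_S \in E_S^n$ and $\iota$ is the identity on $\ph (S)$, the map $\la _j$
also vanishes on $M_S^n$, and by continuity on $M_S^n \wh S$.

\medskip \noindent
{\it Step 5: comparison of dimensions.} By \eqref{e4} and by the injectivity of
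$\iota$, we have $\det (\la _j (s_l ))\ne 0$. So $s_1 \stb s_d$ are linearly
independent over $\cc$ in $\wh S/(B+M_S^n \wh S)$. The dual of this space is
$Z\cap E_S^n$, and thus
$$\dim (Z\cap E_S^n )\ge d=\dim (Z(\TT ')|_S \cap E_S^n ).$$
As $Z\su Z(\TT ')|_S$, and $\TT '$ does not depend on $n$, we conclude that
$Z=Z(\TT ')|_S$.
\end{proof}

We say that $L\in F(\TT )$ is {\it extendable} if it has an extension in
$F(\TT ')$ for every $\TT '\ge \TT$. By Lemma \ref{l8}, for every frame $\TT$
there is a frame $\TT ^* \ge \TT$ such that the extendable elements of $F(\TT )$
are exactly the restrictions of the elements of $F(\TT ^* )$. By Lemma
\ref{l6}, such elements exist. Moreover, an extendable $L\in F(\TT )$ has an
extendable extension in $F(\TT ')$ for every $\TT '\ge \TT$: extend $L$ to an
element of $F((\TT ')^* )$, and restrict it to $T'$.

\begin{lemma}\label{l9}
Let $\la <\theta$ be an infinite cardinal, and let $X\su H(\theta )$,
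$|X|\le \la$. Then every tower can be lengthened by a pair $(N,\ell )$ such
that $X\su N$ and $|N|\le \la$.
\end{lemma}

\begin{proof}
We use induction on $\la$, for all towers simultaneously. If $\la =\aleph _0$,
then let $N$ be a countable model which contains $X$ as a subset and the given
tower as an element. The frames belonging to $N$ form a countable directed set.
Let $\TT ^1 \le \TT ^2 \le \ldots$ be cofinal in this set. By elementarity and
by the remarks above, we can successively choose extendable elements
$L_j \in F(\TT ^j )\cap N$ such that $L_{j+1}$ extends $L_j$. Here $L_1$ can be
any extendable element of $F(\TT ^1 )\cap N$.

Put $\ell =\bigcup _j L_j$. Each $S\in \SSS \cap N$ is contained in some $T^j$,
so $(N,\ell )$ is admissible. Each element of $R\cap N_i \cap N$ belongs to
some $T_i^j$, so $\ell =\ell _i$ on $R\cap N_i \cap N$. Thus $(N,\ell )$
lengthens the tower.

Let $\la$ be uncountable, and let $X\su \{ x_\al \colon \al <\la \}$, where
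$x_\al \in H(\theta )$. We define an increasing sequence of pairs
$(N^\al ,\ell ^\al )$ $(\al \le \la )$, each of which lengthens the given
tower, such that $|N^\al |\le |\al |+\aleph _0$. The first pair is provided by
the countable case.

Suppose $(N^\al ,\ell ^\al )$ is defined and $\al <\la$. We append it to the
given tower, and apply the induction hypothesis to this longer tower and to the
set $N^\al \cup \{ x_\al \}$. We get a pair $(N^{\al +1},\ell ^{\al +1})$ with
$N^\al \su N^{\al +1}$. By the definition of towers, $\ell ^{\al +1}$ extends
$\ell ^\al$, and the new pair lengthens the original tower as well.

At limit ordinals we take unions. The union of a chain of elementary submodels
is an elementary submodel, and the other requirements involve finitely many
elements of $R$ at a time. So these unions also lengthen the given tower. The
pair $(N^\la ,\ell ^\la )$ satisfies the requirements.
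\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
First consider the empty tower, for which the frames are the algebras
$T\in \SSS$, and $F(T)=E_T$. If $\mu \in T$, then the annihilator of $\mu$ in
$\cc \otimes T$ is generated by its annihilator in $T$, and thus it is
contained in $M_T$. By Krull's intersection theorem we have $\mu \notin M_T^n$
for some $n$. So there is an $L\in E_T$ with $L(\mu )\ne 0$. Applying this to
$T^*$ in place of $T$ we see that $L$ can be chosen to be extendable. By
elementarity, such an $L$ exists in every model containing $T$ as an element.

Hence the countable case of the proof of Lemma \ref{l9}, started with
$X=\{ \mu \}$ and $\mu \in T^1$, gives an admissible pair $(N_1 ,\ell _1 )$
such that $\mu \in N_1$ and $\ell _1 (\mu )\ne 0$. Now we apply Lemma \ref{l9}
to the tower consisting of this pair and to $X=R$. The resulting map $\ell$ is
defined on $R$, satisfies $\ell |_S \in E_S$ for every $S\in \SSS$, and
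$\ell (\mu )=\ell _1 (\mu )\ne 0$.
\end{proof}

\begin{remark}\label{r2}
The countability of the coefficient field cannot be dropped from Theorem
\ref{t3}: if $r(\Ga )=\cont$, then by (C) there is a nonzero variety on $\Ga$
without exponentials. We do not know whether it can be dropped for every group
with $r(\Ga )<\cont$; that is, whether $\kappa =\cont$. Our proof uses the fact
that $k$ is a subset of every model. For an uncountable $k$, the generators of
the ideal ${\mathfrak a}$ in Lemma \ref{l7} need not belong to $N_r$, and then
the homomorphism $\tau$ need not exist.
\end{remark}

\end{document}
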